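# Ballistic transport through chaotic cavities: What replaces Brownian motion when the leads carry few channels?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The joint distribution of the $S$-matrix at two values of an external parameter is calculated in the stub model of a chaotic cavity. The solution is exact for any number of channels, any perturbation, and all three Dyson classes, including the two with time-reversal symmetry. It shows that (i) the conductance correlation function is a mixture of exponentials in $t\propto(\Delta X)^2$, with an explicit distribution of rates; (ii) it decays as $t^{-2}$ for every channel number, with a coefficient given in closed form; and (iii) no choice of the fictitious time makes Brownian motion on the manifold of $S$-matrices exact.

## I. INTRODUCTION

The conductance $G$ of a ballistic quantum dot fluctuates when one changes its shape, the Fermi energy, or a magnetic field. If the classical motion is chaotic, the size of the fluctuations depends only on the channel numbers and on the symmetry index $\beta=1,2,4$. It is found by drawing the $S$-matrix from a circular ensemble [1]. That ensemble does not say how the $S$-matrices at two values of a parameter $X$ are related. The simplest measure of this relation is

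$$C(\Delta X)=\langle\delta G(X)\,\delta G(X+\Delta X)\rangle .\tag{1}$$

When the total number $M$ of channels is large, semiclassical [2] and supersymmetric [3] calculations give

$$C/C(0)=\big[(1+t/2M)^2+(\epsilon/M)^2\big]^{-1}.\tag{2}$$

Here $t\propto(\Delta X)^2$, and $\epsilon=t_H\Delta E/\hbar$ is an energy difference measured with the Heisenberg time $t_H$. Experiments, however, often involve only a few channels.

Rau [4] proposed to treat any $M$ by letting $S$ diffuse on its manifold. He found that $C$ and the weak localization peak both decay as one and the same exponential of a fictitious time. He left open how this time depends on a finite $\Delta X$, and asked what governs the motion of $S$ besides its step size. Frahm and Pichard, and Macêdo, studied such models in greater detail [5].

The weak localization peak is a two-point function of $S$ and is known exactly for all $M$ [6]. So is the correlator of two $S$-matrix elements [7]. The function $C$ is a four-point function and has proved harder. For $\beta=2$, Gossiaux, Pluhař and Weidenmüller obtained the leading terms of its small-$t$ expansion at finite $M$ [8]. The distribution of first derivatives of $S$ is also known [9], and there are $1/M$ series for energy correlations [10]. I know of no published exact expression for $C$ at finite $M$.

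The purpose of this paper is to calculate $C$, and indeed the whole joint distribution of the two $S$-matrices, for all $M$ and $\beta$. The method borrows from harmonic analysis on the infinite unitary group. Neretin studied the operation of closing channels in that setting [11]. The weights found below are degenerate limits of Olshanski's $zw$-measures [12], and they split into blocks as in the work of Kerov, Olshanski and Vershik on the symmetric group [13]. That sums over Jack polynomials can turn into supersymmetric integrals is familiar from the Calogero–Sutherland model [14]. What is new here is the identity that ties these objects to parametric scattering, and its evaluation for the conductance.

## II. THEORETICAL PRELIMINARIES

Put $\theta=\beta/2$ and $\kappa=1+\theta(M-1)$. Let $\mathcal S_N$ be the manifold of $N\times N$ unitary matrices that are symmetric ($\beta=1$), unrestricted ($\beta=2$), or quaternion self-dual ($\beta=4$). Kramers-degenerate eigenvalues count once in traces and determinants. The uniform measure is invariant under $S\to uSu'$, where $u$ is unitary and $u'$ is its transpose, an independent unitary matrix, or its dual, respectively.

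The space $L^2(\mathcal S_N)$ splits into inequivalent irreducible subspaces $\mathcal H_\Lambda$. They are labelled by signatures, that is, by integers $\Lambda_1\ge\dots\ge\Lambda_N$ [15]. The spherical function in $\mathcal H_\Lambda$ is $\phi_\Lambda=P_\Lambda/P_\Lambda(1,\dots,1)$, where $P_\Lambda$ is the Jack polynomial of the eigenvalues with parameter $1/\theta$. The dimension of $\mathcal H_\Lambda$ is

$$d_\Lambda=\prod_{i<j}\frac{D(\Lambda_i-\Lambda_j+\theta(j-i))}{D(\theta(j-i))},\tag{3}$$

with $D(l)=l,\ l^2,\ l^2(l^2-1)$ for $\beta=1,2,4$. For $f\in\mathcal H_\Lambda$, any $f'\in L^2$, and diagonal unitary $g$, Schur orthogonality gives

$$\langle f(uSu')f'(uS'u')^*\rangle_u=\phi_\Lambda(SS'^\dagger)\,(f,f'),\qquad(\phi_\Lambda(g\,\cdot),\phi_\Lambda)=\frac{\phi_\Lambda(g)}{d_\Lambda}.\tag{4}$$

I need three further results from the literature.

*Branching* [15,16]. For diagonal $g$ and $V$ of sizes $M$ and $n=N-M$,

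$$\phi_\Lambda(g\oplus V)=\sum_\lambda\phi_\lambda(g)L_{\Lambda\lambda}(V),\qquad L_{\Lambda\lambda}(V)=\frac{P_\lambda(1^M)\,P_{\Lambda/\lambda}(V)}{P_\Lambda(1^N)}.\tag{5}$$

The skew polynomial $P_{\Lambda/\lambda}$ has explicit nonnegative coefficients and vanishes unless $\Lambda_i\ge\lambda_i\ge\Lambda_{i+n}$. In particular $|L_{\Lambda\lambda}(V)|\le L_{\Lambda\lambda}(1)$ and $\sum_\lambda L_{\Lambda\lambda}(1)=1$.

*The Kadell–Kaneko integral* [12,17]. For small $z$, one has $|\det(1-U)|^{2z}=\sum_\Lambda d_\Lambda a_\Lambda(z)\phi_\Lambda(U)$ in $L^2(\mathcal S_N)$, with

$$a_\Lambda(z)=(-1)^{\sum_i\Lambda_i}\prod_{i=1}^N\frac{\Gamma(1+2z+\theta(i-1))\,\Gamma(1+\theta(i-1))}{\Gamma(1+z+\theta(i-1)-\Lambda_i)\,\Gamma(1+z+\theta(N-i)+\Lambda_i)}.\tag{6}$$

*The Okounkov–Olshanski limit* (a case of Theorem 1.1 of [16]). Let $\mu$ and $\nu$ be the Young diagrams formed by the positive and negative parts of $\Lambda$. Suppose that each is contained in the union of its first $r$ rows and first $c$ columns. As $N\to\infty$, let the row lengths of $\mu$ divided by $\theta N$ tend to $x_1,\dots,x_r$, and its column lengths divided by $N$ tend to $y_1,\dots,y_c$. Define $x',y'$ from $\nu$ in the same way. Then, uniformly for $|v_j|=1$,

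$$\phi_\Lambda(v_1,\dots,v_k,1,\dots,1)\to\prod_{j=1}^k\Psi(v_j),\qquad\Psi(v)=\frac{\prod_j(1-y_j+y_jv)(1-y'_j+y'_j/v)}{\prod_i\big[(1+x_i-x_iv)(1+x'_i-x'_i/v)\big]^\theta}.\tag{7}$$

The function $\Psi$ generates a probability distribution on the integers. With $s=\theta\sum x_i+\sum y_j$, and $s'$ likewise, its mean and variance are

$$m=s-s',\qquad\sigma^2=\theta\sum_i\big[x_i(1+x_i)+x_i'(1+x_i')\big]+\sum_j\big[y_j(1-y_j)+y_j'(1-y_j')\big].\tag{8}$$

Finally, let the cavity have two leads with $M\ge2$ channels in total. By Landauer's formula, $G$ is bilinear in $S$ and $S^*$. Such functions span $\mathcal H_0\oplus\mathcal H_{\lambda_0}$, where $\lambda_0=(1,0,\dots,0,-1)$, because $|\mathrm{tr}\,g|^2$ is a combination of $1$ and

$$\phi_{\lambda_0}(g)=\frac{\kappa|\mathrm{tr}\,g|^2-M}{M(\kappa M-1)}.\tag{9}$$

Hence $\delta G\in\mathcal H_{\lambda_0}$, however the channels are divided between the leads.

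## III. STUB MODEL

In the stub model [18], a uniformly distributed $U\in\mathcal S_N$ couples the $M$ open channels to $n=N-M$ channels of a closed stub. All parameter dependence resides in the reflection matrix $V\in\mathcal S_n$ of the stub:

$$S(V)=U_{11}+U_{12}(1-VU_{22})^{-1}VU_{21}.\tag{10}$$

The invariance of $U$ reduces any two stub matrices to $1$ and $V=\mathrm{diag}(v_j)$, with $v_j=e^{i\chi_j}$. The universal regime is

$$n\to\infty,\qquad\max_j|\chi_j|\to0,\qquad\sum_j\chi_j\to\epsilon,\qquad\sum_j\chi_j^2\to t.\tag{11}$$

A finite number of additional phases of order one describes local scatterers.

Rotating the open channels of $U$ sends $S(V)\to uS(V)u'$ for all $V$ at once and leaves $U_{22}$ unchanged. By (4), any two observables therefore satisfy

$$\langle f(S(V))f'(S(1))^*\rangle=\sum_\lambda F_\lambda(V)\,(f_\lambda,f'_\lambda),\qquad F_\lambda(V)=\langle\phi_\lambda(S(V)S(1)^\dagger)\rangle,\tag{12}$$

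where $f_\lambda$ is the component of $f$ in $\mathcal H_\lambda$. The $F_\lambda$ thus determine the joint distribution, and $C/C(0)=F_{\lambda_0}$. Brownian motion would give $F_\lambda=e^{-\gamma_\lambda\tau}$, with a fictitious time $\tau$ and the Laplace–Beltrami eigenvalues $\gamma_\lambda=\sum_i\lambda_i[\lambda_i+\theta(M+1-2i)]$.

To find the true $F_\lambda$, I close the leads as well, with a diagonal unitary $g$, and evaluate

$$I=\big\langle|\det(1-(g\oplus V)U)|^{2z}\,|\det(1-U)|^{2z}\big\rangle$$

in two ways. First, (4) and (6) on $\mathcal S_N$ give $I=\sum_\Lambda d_\Lambda a_\Lambda(z)^2\phi_\Lambda(g\oplus V)$. Second, a Schur complement gives

$$|\det(1-(g\oplus V)U)|=|\det(1-VU_{22})|\,|\det(1-gS(V))|.$$

Use this in both factors of $I$, expand the two $M\times M$ determinants with (6), and average over rotations of the open channels with (4). Comparing the coefficients of $\phi_\lambda(g)$ by means of (5) yields

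$$d_\lambda a_\lambda(z)^2\Big\langle|\det(1-VU_{22})\det(1-U_{22})|^{2z}\,\phi_\lambda(S(V)S(1)^\dagger)\Big\rangle=\sum_\Lambda d_\Lambda a_\Lambda(z)^2L_{\Lambda\lambda}(V).\tag{13}$$

The unwanted determinants disappear as $z\to0$, but both sides then vanish, so we need their leading order. Let $p(\Lambda)$ count the indices $i$ for which $1+\theta(i-1)-\Lambda_i$ is a nonpositive integer. Let $q(\Lambda)$ count those for which $1+\theta(N-i)+\Lambda_i$ is one. Then $a_\Lambda(z)=\pm z^{p+q}[A_\Lambda+O(z)]$, where

$$A_\Lambda=\prod_{i=1}^N\frac{(-\theta(i-1))'_{\Lambda_i}}{(1+\theta(N-i))'_{\Lambda_i}}.\tag{14}$$

Here $(b)_k=b(b+1)\cdots(b+k-1)$ and $(b)_{-k}=1/[(b-1)\cdots(b-k)]$. The prime means that vanishing factors are omitted.

The inequalities below (5) show that every term in (13) has $p(\Lambda)\ge p(\lambda)$ and $q(\Lambda)\ge q(\lambda)$. Put $k=p(\lambda)+q(\lambda)$, divide (13) by $z^{2k}$, and let $z\downarrow0$. On the left, bounded convergence applies.

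On the right, note that $|\det(1-U)|^{2z}$ is an analytic $L^2$-valued function of $z$ near zero. Its projection on the spaces with $p+q\ge k$ has no Taylor coefficients below order $k$. After division by $z^k$, this projection therefore converges in $L^2$. Since $|L_{\Lambda\lambda}|\le1$, the limit may be taken term by term.

With the weights $w_N(\Lambda)=d_\Lambda A_\Lambda^2$, we obtain the first main result:

$$\boxed{\;F_\lambda(V)=\sum_{\Lambda:\ p(\Lambda)=p(\lambda),\ q(\Lambda)=q(\lambda)}\frac{w_N(\Lambda)}{w_M(\lambda)}\,L_{\Lambda\lambda}(V)\;}\tag{15}$$

It holds for all $\beta$, $M$, $n$, $V$ and $\lambda$. Together with (12), it gives the complete joint distribution.

As a check, take $\beta=2$, $M=n=1$ and $\lambda=(1)$. Then (15) reads

$$\sum_{a\ge1}\Big[\frac{v^{a-1}}{a^2(a+1)}+\frac{v^a}{a(a+1)^2}\Big]=\frac12+\frac v3+\frac{v^2}{12}+\dots,$$

which is also what a direct expansion of (10) gives.

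It remains to see that the limit (11) exists. Closing extra stub channels with phase factor $1$ commutes with the group action, so it maps a uniform matrix to a uniform matrix [11]. Hence

$$F_\lambda(V\oplus1)=F_\lambda(V).\tag{16}$$

By (15), $F_\lambda$ is symmetric in the $v_j$, with nonnegative Fourier coefficients that sum to one. By (16), $F_\lambda=\langle\prod_jv_j^{k_j}\rangle$ for an infinite exchangeable sequence of integers $k_j$. De Finetti's theorem then gives $F_\lambda=\langle\prod_j\psi(v_j)\rangle$, where $\psi$ is a random generating function whose distribution does not depend on $n$ or $V$. If $\psi$ almost surely has a finite mean $m$ and variance $\sigma^2$, bounded convergence gives, in the limit (11),

$$F_\lambda\to\langle\exp(i\epsilon m-t\sigma^2/2)\rangle.\tag{17}$$

To verify this condition, take $n=1$. Then $\alpha=U_{22}$ is a number with density proportional to $(1-|\alpha|^2)^{\theta M-1}$. The matrix $S(v)S(1)^\dagger$ has just one eigenvalue $e^{i\eta}$ that can differ from $1$. Since $\det S(v)\propto(v-\alpha^*)/(1-\alpha v)$, we have

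$$|e^{i\eta}-1|=\frac{|v-1|(1-|\alpha|^2)}{|1-\alpha v||1-\alpha|},\qquad\lim_{v\to1}\frac{\langle|e^{i\eta}-1|^2\rangle}{|v-1|^2}=\Big\langle\frac{1+|\alpha|^2}{1-|\alpha|^2}\Big\rangle.\tag{18}$$

The limit follows from the Cauchy–Schwarz inequality and Fatou's lemma. It is finite precisely when $\theta M>1$. As $1-\mathrm{Re}\,\phi_\lambda\le\mathrm{const}\,|e^{i\eta}-1|^2$, it follows that $\langle k_1^2\rangle<\infty$, which proves (17) for $\theta M>1$. In the only remaining case with $M\ge2$, namely $\beta=1$ and $M=2$, every $\lambda$ has $p,q\le1$. That case is covered by the next section.

## IV. CONDUCTANCE CORRELATIONS

I now determine the distribution of $\psi$ when $p(\lambda)=q(\lambda)=1$, which includes $\lambda_0$. By (16), we may add stub channels with phase factor $1$ and send $N\to\infty$ in (15) at fixed $V$.

The condition $p=q=1$ says that $\mu$ and $\nu$ are nonempty and are each contained in their first $r$ rows and $c$ columns, with

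$$(r,c)=(2,1),\ (1,1),\ (1,2)\qquad\text{for }\beta=1,2,4.$$

Note that $c=\theta r$. Equations (3) and (14) factorize the weight as $w_N(\Lambda)=w_N(\mu)w_N(\nu)K_N$, where

$$K_N=\prod_{i,j}\frac{D(l_{ij}+\mu_i+\nu_j)\,D(l_{ij})}{D(l_{ij}+\mu_i)\,D(l_{ij}+\nu_j)},\qquad l_{ij}=\theta(N+1-i-j).\tag{19}$$

The product runs over the rows $i$ of $\mu$ and $j$ of $\nu$. Since $\ln D$ is concave, $K_N\le1$.

The hook form of the dimension formula [15,17] gives $w_N(\mu)=Z(\mu)R_N(\mu)$, with

$$Z=\prod_{(i,j)\in\mu}\frac{[j-1-\theta(i-1)]^2}{(\mathsf a+\theta\mathsf l+1)(\mathsf a+\theta\mathsf l+\theta)},\qquad R_N=\prod_{(i,j)\in\mu}\frac{\theta(N+1-i)+j-1}{\theta(N-i)+j}.\tag{20}$$

Here $\mathsf a$ and $\mathsf l$ are the arm and leg lengths of a box, and the vanishing numerator of the box $(1,1)$ is omitted.

For $\beta=2$, $Z=|\mu|^{-2}$. For $\beta=1$ and $\mu=(\mu_1,\mu_2,1^{\ell-2})$ with $\ell\ge2$ rows, multiplying out gives

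$$Z=\frac{\Gamma(\mu_1)\Gamma(\mu_2-\frac12)}{\Gamma(\mu_1+\frac12)\Gamma(\mu_2)}\,\frac{2(2\mu_1-2\mu_2+1)(\ell-1)}{(2\mu_1+\ell-1)(2\mu_1+\ell-2)(2\mu_2+\ell-2)(2\mu_2+\ell-3)},\tag{21}$$

while a single row has $Z=O(\mu_1^{-3/2})$. For $\beta=4$, $Z$ is one quarter of the $\beta=1$ value for the transposed diagram.

Along each row or column, $R_N$ is a ratio of gamma functions, and

$$R_N\to\prod_i(1+x_i)^{\theta-1}\prod_j(1-y_j)^{1/\theta-1}.$$

By Stirling's formula, $w_N(\mu)$ is therefore asymptotic to the volume $(\theta N)^{-r}N^{-c}$ of a lattice cell times the density

$$\rho(x,y)=\begin{cases}\dfrac{y(1-y)(x_1-x_2)}{\sqrt{x_1(1+x_1)x_2(1+x_2)}\,(x_1+y)^2(x_2+y)^2},&\beta=1,\\[3ex]\dfrac1{(x+y)^2},&\beta=2,\\[3ex]\dfrac{x(1+x)(y_1-y_2)}{4\sqrt{y_1(1-y_1)y_2(1-y_2)}\,(x+y_1)^2(x+y_2)^2},&\beta=4.\end{cases}\tag{22}$$

The variables are positive and arranged in decreasing order, with $y_j<1$.

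In (19) we use $D(l)\sim l^{2\theta}$ and replace sums along columns by integrals. A pair of rows, a row and a column, and a pair of columns contribute, respectively,

$$\Big[\frac{1+x+x'}{(1+x)(1+x')}\Big]^{2\theta},\qquad\Big[\frac{(1+x)(1-y')}{1+x-y'}\Big]^2,\qquad\Big[\frac{1-y-y'}{(1-y)(1-y')}\Big]^{2/\theta}.$$

The one-variable factors cancel because $c=\theta r$. On the allowed domain $y_1+y_1'<1$ this leaves

$$K_N\to K=\frac{\prod_{i,j}(1+x_i+x'_j)^{2\theta}\prod_{i,j}(1-y_i-y'_j)^{2/\theta}}{\prod_{i,j}(1+x_i-y'_j)^2(1+x'_i-y_j)^2}.\tag{23}$$

Lastly, (5) and (7) give

$$L_{\Lambda\lambda}(V\oplus1)\to d_\lambda h_\lambda\prod_j\Psi(v_j),\qquad h_\lambda=\Big\langle\phi_\lambda(g)^*\prod_{a=1}^M\Psi(g_a)\Big\rangle_g\ge0.\tag{24}$$

The average is over eigenvalues $g_a$ on the unit circle, with density proportional to $\prod_{a<b}|g_a-g_b|^\beta$.

The density $\rho$ is not integrable at the origin, so the passage to the limit needs a bound. The normalized polynomial $\phi_\Lambda$ is the generating function of $N$ exchangeable integers. Its monomials are dominated by $\Lambda$, so at most $|\mu|$ of these integers are positive and at most $|\nu|$ are negative. The probability that the first is positive and the $M$th is negative is thus at most

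$$\frac{\min(N,|\mu|)\min(N,|\nu|)}{N(N-1)}.$$

Now $\phi_\lambda(g)$ contains the monomial $\prod_ag_a^{\lambda_a}$, with $\lambda_1>0>\lambda_M$ and coefficient $1/P_\lambda(1^M)$. By positivity in (5),

$$L_{\Lambda\lambda}(1)\le2P_\lambda(1^M)\min(1,|\mu|/N)\min(1,|\nu|/N).\tag{25}$$

Since $K_N\le1$, it suffices to control $w_N(\mu)\min(1,|\mu|/N)$.

Let $\tilde\rho$ be (22) with $x_1-x_2$ and $y_1-y_2$ replaced by sums, and with the factor $1-y$ dropped for $\beta=1$. Apply the bound $\Gamma(l+b)/\Gamma(l)\le\mathrm{const}\,l^b$ to (20) and (21). It shows that $w_N(\mu)\min(1,|\mu|/N)$ is at most a constant, independent of $N$, times the integral of $\tilde\rho\min(1,s)$ over the lattice cell of $\mu$. The exceptional diagrams, single rows for $\beta=1$ and single columns for $\beta=4$, contribute $O(N^{-1/2})$ in total.

The function $\tilde\rho\min(1,s)$ is integrable. For $\beta=2$ this is immediate. For $\beta=1$, integrating out the smaller $x$ leaves at most a constant times

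$$\frac{\sqrt{x_1}\,\min(1,x_1+y)}{\sqrt{y(1+x_1)}\,(x_1+y)^2},$$

which is integrable both at the origin and at infinity. For $\beta=4$ the origin is the same with rows and columns exchanged. The singularities at $y_j=1$ are inverse square roots, and the decay at infinity is $x^{-2}$.

No weight therefore escapes to the boundary or to infinity, and the sum (15) converges to the integral of its pointwise limit:

$$F_\lambda(V)=A_\lambda^{-2}\int dx\,dy\,dx'\,dy'\;\rho(x,y)\rho(x',y')\,K\,h_\lambda\prod_{j=1}^n\Psi(v_j).\tag{26}$$

For $(p,q)=(1,0)$ the same proof applies with the primed variables absent and $K=1$. The case $(0,1)$ is its mirror image.

From (14), $A_{\lambda_0}^{-2}=\kappa^4$. Define

$$d\mathcal P=\frac{\kappa^4}{M(\kappa M-1)}\Big\langle\big(\kappa|\mathrm{tr}\,g|^2-M\big)\prod_{a=1}^M\Psi(g_a)\Big\rangle_g\,K\,\rho(x,y)\rho(x',y')\,dx\,dy\,dx'\,dy'.\tag{27}$$

This is a probability measure, as one sees by setting $V=1$. It has six variables for $\beta=1,4$ and four for $\beta=2$, and it depends on neither $n$ nor $V$. We arrive at the second main result:

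$$\boxed{\;\frac{C(V)}{C(0)}=\int d\mathcal P\prod_{j=1}^n\Psi(v_j)\;\longrightarrow\;\int d\mathcal P\,\exp\big(i\epsilon m-t\sigma^2/2\big)\;}\tag{28}$$

The equality is exact for every $n$ and $V$. The arrow denotes the limit (11), with $m$ and $\sigma^2$ given by (8).

As a check on the method, take $\lambda=(1,0,\dots,0)$ in the one-sided version of (26). Reading off the linear term of $\prod_a\Psi(g_a)$ gives

$$F_{(1)}=\kappa\int dx\,dy\,\rho\,\Psi(0)^M\Big[\theta\sum_i\frac{x_i}{1+x_i}+\sum_j\frac{y_j}{1-y_j}\Big]e^{i\epsilon s-t\sigma^2/2}.\tag{29}$$

For $\beta=1$ and $t=0$, this is the triple integral of Verbaarschot, Weidenmüller and Zirnbauer [7] at ideal coupling.

## V. DISCUSSION

Three conclusions follow. In all of them I take the limit (11) with $\epsilon=0$.

(i) *The single relaxation rate of the Brownian motion model is replaced by a distribution of rates.* According to (28), $C(t)/C(0)$ is the Laplace transform of the distribution of $\sigma^2/2$ under $\mathcal P$. The stub channels act independently only once $\Psi$ is fixed, and the distribution of $\Psi$ is the information that the step size fails to supply. By Jensen's inequality, an exponential with the correct initial slope lies strictly below $C(t)/C(0)$ for all $t>0$.

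That slope is finite except for $\beta=1$, $M=2$. Indeed, $1-\phi_{\lambda_0}$ is proportional to $|e^{i\eta}-1|^2$ when $n=1$. So (18) shows that $\langle k_1^2\rangle=\langle\sigma^2+m^2\rangle$ diverges exactly in that case, while (8) gives $m^2\le\mathrm{const}\,(1+\sigma^2)$. The quadratic onset $1-O(\Delta X^2)$ thus fails for time-reversal invariant single-mode leads, in line with the heavy tail of $\partial G/\partial X$ found in [9].

(ii) *The tail is $t^{-2}\propto(\Delta X)^{-4}$ for every $M\ge2$.* Large $t$ probes small $\sigma^2$, which requires every $x$ to be near $0$ and every $y$ to be near $0$ or $1$.

Consider first the origin, where $K\to1$ and $\sigma^2\simeq s+s'$. The function $h_{\lambda_0}$ is analytic there and vanishes when either $s$ or $s'$ does. Its leading term is $ss'\langle|\mathrm{tr}\,g|^2\phi_{\lambda_0}\rangle_g$, and (3) and (9) give

$$\langle|\mathrm{tr}\,g|^2\phi_{\lambda_0}\rangle_g=\frac{M^2-M/\kappa}{d_{\lambda_0}}=\frac{\kappa+1-\theta}{\kappa(\kappa+1)(\kappa-\theta)}.$$

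The Cauchy identity for Jack polynomials [15] states that

$$\sum_\mu\xi^{|\mu|}\prod_{(i,j)\in\mu}\frac{[z+j-1-\theta(i-1)]^2}{(\mathsf a+\theta\mathsf l+1)(\mathsf a+\theta\mathsf l+\theta)}=(1-\xi)^{-z^2/\theta}.$$

Its $z^2$ term shows that the $Z(\mu)$ with $|\mu|=k$ sum to $1/(\theta k)$. For small $s$, the measure $\rho\,dx\,dy$ therefore projects to $ds/(\theta s)$. The origin contributes $\kappa^4\langle|\mathrm{tr}\,g|^2\phi_{\lambda_0}\rangle_g\,(2/\theta t)^2$.

Next consider the region $\sigma^2\le\delta$ in which, say, $y_1$ is near $1$. There $s'=O(\delta)$, and $\Psi(v)=v^e\tilde\Psi(v)$ with an integer $e\ge1$. The $k$th Fourier coefficient of $\tilde\Psi$ is at most $(\mathrm{const}\,\delta)^{|k|}$. The average (24) selects total degree $-eM$ from the factors $\tilde\Psi$, so $h_{\lambda_0}=O(\delta^2)$. Also $h_{\lambda_0}=O(s')$, by (25).

The primed integration then gives $O(\delta^2\ln(1/\delta))$, and the unprimed one gives $O(\delta^{1/2})$. The region thus has weight $o(\delta^2)$ and contributes $o(t^{-2})$. Hence

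$$\frac{C(t)}{C(0)}\sim\frac{4\kappa^3(\kappa+1-\theta)}{\theta^2(\kappa+1)(\kappa-\theta)}\,\frac1{t^2},\qquad t\to\infty.\tag{30}$$

For large $M$ the coefficient is asymptotic to $4M^2$, in agreement with (2). For $\beta=1$ it equals $4(M+1)^3(M+2)/[M(M+3)]$. At $M=2$ this is $216/5$, whereas (2) would give $16$.

(iii) *No relation between $\tau$ and $\Delta X$ makes Brownian motion exact.* Since $\gamma_{\lambda_0}=2\kappa=2\gamma_{(1)}$, Brownian motion implies $C/C(0)=F_{(1)}^2$, whatever that relation is. Apply the argument of (ii) to (29). The origin gives $2\kappa/(\theta t)$, and the region $y_1\approx1$ gives $O(t^{-3/2})$. Therefore

$$\lim_{t\to\infty}\frac{C(t)/C(0)}{F_{(1)}(t)^2}=1+\frac\theta{(\kappa+1)(\kappa-\theta)}>1.\tag{31}$$

For single-mode leads the limit is $6/5$, $4/3$ and $3/2$ for $\beta=1,2,4$. The excess over $1$ is of order $M^{-2}$, which helps to explain why the Brownian motion model can work well with many channels.

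All of these statements are derived within the stub model. Its equivalence to the Gaussian Hamiltonian model in the limit (11) is standard in the field [18] and is supported by (29), but I have not proved it. The density (27) still contains an $M$-fold average of an elementary function. The perturbation is assumed to preserve the symmetry class, so correlations between two fields inside the weak localization peak are not covered. Those, and the joint distribution at three or more parameter values, require more than the two-point identity (13).
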